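\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\title{\Large A Short Proof of the Space Lower Bound for Approximating\\ Maximum Matching in the Edge Arrival Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm finds a $1/2$-approximate matching in one pass over a stream of edges, using $O(n\log n)$ bits. Kapralov [SODA'21] showed, through a long geometric construction, that any constant ratio above $\frac1{1+\ln 2}$ requires $n^{1+\Omega(1/\log\log n)}$ bits. Assadi, Jiang and Xiang (2026) recently proved that greedy is optimal among semi-streaming algorithms. They first reduce such lower bounds to objects called blueprints, and then build an optimal blueprint from random walks.

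In this paper we give a short, self-contained proof of Kapralov's theorem, with the optimal threshold $1/2$ and for every constant success probability. We keep the mirrored random walks of Assadi, Jiang and Xiang, but start them all at the same height and run them directly on a discrete torus. The proof needs no blueprints, no optimized starting distribution and no information theory. Its only tools are standard tail bounds and the gambler's ruin formulas.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and has far less memory than it would need to store it. For graph problems the usual budget is $n\log^{O(1)}n$ bits on $n$ vertices, which defines the \emph{semi-streaming} model~\cite{FKM05}. We consider bipartite matching in this setting. The edges arrive in an order chosen by an adversary, and after the last one the algorithm outputs a set of edges $M_{ALG}$. The output is \emph{$\gamma$-approximate} if it is a matching of the input graph and $|M_{ALG}|\ge\gamma|M_{OPT}|$, where $M_{OPT}$ is a maximum matching. An algorithm with $s$ bits of space has at most $2^s$ memory states, and may consult a random string for free.

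Keeping a maximal matching gives $\gamma=1/2$. The main theorem of Kapralov~\cite{Kap21} states that, for any constant $\eta>0$, achieving $\gamma=\frac1{1+\ln2}+\eta$ with probability $1/2$ requires $n^{1+\Omega(1/\log\log n)}$ bits. Assadi, Jiang and Xiang~\cite{AJX26a} gave a much more modular proof with a better constant, and then ruled out every constant ratio above $1/2$ for semi-streaming algorithms~\cite{AJX26b}. Their arguments are the simplest we know of. We give a shorter and more direct proof of the following statement.

\begin{theorem}\label{thm:main}
For every constant $\eta>0$ there are a constant $c>0$ and, for every large $n$, a distribution on edge streams of $n$-vertex bipartite graphs with the following property. Any single-pass algorithm with at most $n^{1+c/\log\log n}$ bits of space outputs a $(\frac12+\eta)$-approximate matching with probability $o(1)$.
\end{theorem}

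Since $\frac1{1+\ln2}>0.59$, the case $\eta=0.09$ implies the theorem of~\cite{Kap21} in full. The threshold $1/2$ is due to~\cite{AJX26b}; our contribution is the proof.

\subsection{Related Work}

Goel, Kapralov and Khanna~\cite{GKK12} ruled out ratios above $2/3$, using Ruzsa--Szemer\'edi graphs built from nearly orthogonal vectors as in Fischer et al.~\cite{FLN02}. We use such vectors too. We also follow~\cite{GKK12} in deleting edges at random and in ending the stream with a matching to new vertices. The threshold was lowered to $1-1/e$ in~\cite{Kap13}, and to $\frac1{1+\ln2}$ in~\cite{Kap21} by adapting an online instance of Epstein et al.~\cite{ELSW13}. Both papers reveal a sequence of hidden directions one at a time and classify vertices by inner products modulo an integer, as we do.

The closest work is~\cite{AJX26a,AJX26b}. The first paper introduces blueprints and obtains the thresholds $2-\sqrt2$ and $(8-2\sqrt{10})/3$ from them. The second constructs a blueprint from gambler's ruin walks. Three ideas that we use appear there: mirroring the walks on the two sides of the graph, pairing walks by the value and time of their maximum, and staggering their starting times. For lower bounds against several passes, see~\cite{LNNS26} and the references therein.

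\section{Technical overview}

This section is informal, and the proof does not depend on it.

\paragraph{The goal.} We want a graph with a vertex set $C$ and a matching of about $|C|$ edges that avoids $C$, such that all edges avoiding $C$ are hard to remember. At the end of the stream each vertex of $C$ receives a private neighbor. The optimum is then about $2|C|$, while the algorithm finds only about $|C|$ edges.

\paragraph{A toy construction.} Give each vertex a starting time and $L$ strings $x_1,\dots,x_L\in\{\pm1\}^t$. Choose hidden indices $J_1,\dots,J_L\in\{1,\dots,t\}$. Each vertex performs a walk that starts at height $1$ and stops at $0$ or $K$. Its step at time $\ell$ is entry $J_\ell$ of $x_\ell$. Let $C$ consist of the vertices whose walks do not end at $0$.

In phase $\ell$, join two vertices on opposite sides if their current heights add up to $K$ and, for every $i$, their $i$-th strings agree in at most one entry. If the two walks take opposite steps from then on, their heights keep adding up to $K$, so one of the vertices is in $C$. An edge that avoids $C$ must therefore have its agreement at entry $J_i$ for some $i\ge\ell$. But the first $i$ phases are independent of $J_i$, so the algorithm cannot tell which edges to keep.

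A walk from height $1$ ends at $K$ with probability $1/K$. With about the same probability it climbs above $K/2$ and then falls to $0$. We match each walk of the latter kind, with maximum $a>K/2$, to a walk that has maximum $K-a$ and attains it at the same time. Low maxima are more common than high ones, so there are enough partners. This gives about $|C|$ disjoint edges outside $C$.

\paragraph{The main construction.} The toy construction has only $t=O(\log n)$ choices for each hidden index. We replace $\{\pm1\}^t$ by the torus $\Z_{2d}^d$, and the entries of a string by signs of inner products with nearly orthogonal vectors. This gives $t=2^{\Omega(d)}=n^{\Omega(1/\log\log n)}$. The small fraction of vertices with an ambiguous sign is added to $C$.

\paragraph{Comparison with~\cite{AJX26a,AJX26b}.} The simplifications are as follows.
\begin{enumerate}
\item In~\cite{AJX26a} the hard instance is obtained by constructing a new family of extended Ruzsa--Szemer\'edi graphs and expanding a blueprint over it. We define the graph by a single rule. The torus has no boundary, and the maps $x\mapsto-x$ and $x\mapsto u-x$ are exact bijections between sign classes, so Lemma~\ref{lm:signs} is all the geometry we need.
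\item Every unmatched vertex lowers the value of a blueprint. Accordingly, \cite{AJX26b} finds, by solving a linear program, a starting distribution under which the maximum of the walk is symmetric. In our accounting an unmatched vertex outside $C$ costs nothing. All walks can start at $1$, and monotonicity of $\frac1{a(a+1)}$ replaces symmetry. One inequality then handles both the staggered starts and the finite length of the walks.
\item The information-theoretic compression lemma of~\cite{AJX26a} is replaced by a union bound. We charge an edge to the hidden vector that makes it useful, whatever its arrival time, and examine the memory just before that vector first affects the stream. The $t$ choices of the vector then ask for disjoint sets of edges.
\end{enumerate}

\paragraph{Organization.} Section~\ref{sec:gadget} defines the gadget on the torus, and Section~\ref{sec:walks} proves two lemmas about walks. Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}.

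\section{The basic gadget}\label{sec:gadget}

\subsection{Notation and parameter setting}

We write $[a]=\{1,\dots,a\}$. Fix an odd integer $K\ge\max\{11,8/\eta\}$ and let $L=K^3$. For a large integer $m$, let
\[
d=2L^2m,\qquad t=\big\lfloor e^{m/(2L^2)}\big\rfloor,\qquad X=\Z_{2d}^{\,d},\qquad N=|X|^L .
\]
Asymptotic notation refers to $m\to\infty$, and hidden constants may depend on $K$.

We need a set $\F\subseteq\{\pm1\}^d$ of $t$ vectors whose inner products over the integers satisfy
\begin{equation}\label{eq:orth}
|\ip{u}{v}|<2m\qquad\text{for all distinct }u,v\in\F .
\end{equation}
Pick $t$ vectors independently and uniformly. By Hoeffding's inequality, a given pair violates the bound with probability at most $2e^{-(2m)^2/(2d)}\le 2/t^2$. Since $\binom t2\cdot 2/t^2<1$, some outcome has no violation, and its vectors are distinct because $d\ge2m$. Fix such a set $\F$, and regard its vectors also as elements of $X$.

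\subsection{Signs and their properties}

\begin{definition}[Sign in direction $u$]
Let $I=\{m,\dots,d-m\}\subseteq\Z_{2d}$, which is disjoint from $-I$. For $u\in\F$ and $x\in X$, let $\sgn_u(x)$ be $+1$ if $\ip xu\in I$, be $-1$ if $\ip xu\in-I$, and be $0$ otherwise.
\end{definition}

\begin{lemma}\label{lm:signs}
Let $\rho=|I|/d\ge1-1/L^2$. The following hold for every $u\in\F$.
\begin{itemize}
\item[{\bf (1)}] Each of the signs $+1$ and $-1$ is taken by exactly a $\rho/2$ fraction of $X$.
\item[{\bf (2)}] $\sgn_u(-x)=-\sgn_u(x)$ and $\sgn_u(u-x)=\sgn_u(x)$ for all $x\in X$.
\item[{\bf (3)}] If $x+y\in\F\cup\{0\}$ and $\sgn_u(x)=\sgn_u(y)\ne0$, then $x+y=u$.
\end{itemize}
\end{lemma}

\begin{proof}
For uniform $x$ the residue $\ip xu$ is uniform, since $u$ has entries $\pm1$. This gives {\bf (1)}. For {\bf (2)}, the first identity is immediate. The second holds because $\ip{u-x}{u}=d-\ip xu$, and $z\mapsto d-z$ maps each of $I$ and $-I$ onto itself. In {\bf (3)}, the residue $\ip{x+y}{u}$ lies in $I+I$ or in $-(I+I)$, and both sets equal $\{2m,\dots,2d-2m\}$. Hence $x+y$ is not $0$, and by~\eqref{eq:orth} it is not in $\F\setminus\{u\}$.
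\end{proof}

\section{Walks and their properties}\label{sec:walks}

\begin{definition}[Walks]
A \emph{walk} is a pair $(b,\sigma)$, with a starting time $b\in[L]$ and steps $\sigma\in\{-1,0,1\}^L$. Its \emph{heights} are $h_b=1$ and, for $b\le\ell\le L$,
\[
h_{\ell+1}=\begin{cases}h_\ell+\sigma_\ell&\text{if }0<h_\ell<K,\\ h_\ell&\text{otherwise.}\end{cases}
\]
The walk is \emph{regular} if $\sigma\in\{\pm1\}^L$. It is \emph{ruined} if it is regular and $h_{L+1}=0$. Two walks are \emph{complementary at time} $\ell\in[L]$ if both start at or before time $\ell$ and their heights at time $\ell$ add up to $K$.
\end{definition}

The first lemma of this section will give the vertex cover, and the second the large matching.

\begin{lemma}\label{lm:mirror}
If two ruined walks $(b,\sigma)$ and $(b',\sigma')$ are complementary at time $\ell$, then $\sigma_i=\sigma'_i$ for some $i\ge\ell$.
\end{lemma}

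\begin{proof}
Otherwise $\sigma'_i=-\sigma_i$ for all $i\ge\ell$. When the heights add up to $K$, either both walks have stopped or both move, in opposite directions. So the heights still add up to $K$ at time $L+1$, and they cannot both be $0$.
\end{proof}

\begin{lemma}\label{lm:pairs}
The following hold.
\begin{itemize}
\item[{\bf (1)}] At most $(K^2+K)2^L$ regular walks are not ruined.
\item[{\bf (2)}] There is a list of at least $(2K^2-6K)2^L$ ordered pairs of ruined walks, each pair complementary at some time, in which the first entries are distinct and the second entries are distinct.
\end{itemize}
\end{lemma}

The proof uses the following textbook fact.

\begin{fact}[{Gambler's ruin; see \cite[Proposition 2.1]{LP17}}]\label{fact:ruin}
Let $a\ge1$ be an integer. A simple random walk started at $1$ reaches $a$ before $0$ with probability $1/a$. The expected number of steps until it reaches $0$ or $a$ is $a-1$.
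\end{fact}

\begin{proof}[Proof of Lemma~\ref{lm:pairs}]
Let $W_0=1,W_1,\dots$ be a simple random walk that stops on reaching $0$ or $K$, and let $D$ be the number of steps it takes. For fixed $b$ and uniform $\sigma\in\{\pm1\}^L$, the heights $h_b,\dots,h_{L+1}$ are distributed as $W_0,\dots,W_{L+1-b}$. By Fact~\ref{fact:ruin}, the number of regular walks that are not ruined, divided by $2^L$, is
\begin{equation}\label{eq:notruined}
\sum_{j=1}^{L}\Pr[W_j\ne0]\le\sum_{j=1}^L\Big(\frac1K+\Pr[D>j]\Big)\le\frac LK+K .
\end{equation}
This proves {\bf (1)}.

For {\bf (2)}, partition the ruined walks into classes $R(\ell,a)$, for $\ell\in[L]$ and $a\in[K-1]$. The class $R(\ell,a)$ contains those whose largest height is $a$ and is first attained at time $\ell$. Let $r(\ell,a)=|R(\ell,a)|/2^L$, and let
\[
w_a=\Pr\big[\max_jW_j=a\big]=\frac1a-\frac1{a+1}.
\]
Summing over the starting time $b$, and noting that the events below are disjoint, we get
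\[
r(\ell,a)\le\sum_{b=1}^{\ell}\Pr\big[\max_jW_j=a\text{, first attained at }j=\ell-b\big]\le w_a .
\]
Now $\sum_{\ell,a}w_a=L-L/K$, while $\sum_{\ell,a}r(\ell,a)\ge L-L/K-K$ by~\eqref{eq:notruined}. So the nonnegative differences $w_a-r(\ell,a)$ add up to at most $K$.

For each $\ell$ and $a$, form as many pairs as possible, with distinct first entries from $R(\ell,a)$ and distinct second entries from $R(\ell,K-a)$. These pairs are complementary at time $\ell$. Since $w_a$ decreases with $a$ and $K$ is odd, the total number of pairs, divided by $2^L$, is
\begin{align*}
\sum_{\ell,a}\min\{r(\ell,a),r(\ell,K-a)\}
&\ge L\sum_{a=1}^{K-1}\min\{w_a,w_{K-a}\}-2K\\
&=2L\Big(\frac2{K+1}-\frac1K\Big)-2K\ \ge\ 2K^2-6K.\qedhere
\end{align*}
\end{proof}

\section{Proof of main theorem (Theorem~\ref{thm:main})}\label{sec:proof}

We define the input graph $\wh G$, bound its matchings from both sides, and then show that a small memory retains few of the edges that matter.

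\subsection{Input distribution on graphs}

\paragraph{Vertices.} Let $P$ and $Q$ be disjoint copies of $[L]\times X^L$, placed on opposite sides of the bipartition. For each $v\in P\cup Q$ add a new vertex $v^*$ on the side opposite to $v$. There are $4LN$ vertices in all.

Sample $J_1,\dots,J_L\in\F$ independently and uniformly. The walk of a vertex $(b,x)\in P\cup Q$ is $(b,\sigma)$, where $\sigma_i=\sgn_{J_i}(x_i)$. Let $C\subseteq P\cup Q$ be the set of vertices whose walks are not ruined.

\paragraph{Edges.} A pair $((b,x),(b',y))\in P\times Q$ is a \emph{candidate} if
\begin{center}
\fbox{$x_i+y_i\in\F\cup\{0\}$ for all $i\in[L]$, and the two walks are complementary at some time.}
\end{center}
Let $E_\ell$ be the set of candidates for which the first such time is $\ell$, and let $E_{\le\ell}=E_1\cup\dots\cup E_\ell$. Heights at time $\ell$ depend only on earlier steps, so $E_1,\dots,E_\ell$ are determined by $J_1,\dots,J_{\ell-1}$.

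Independently of $J=(J_1,\dots,J_L)$, sample $Y\subseteq P\times Q$ by including each pair independently with probability $1-1/K$. The edges of $\wh G$ are the candidates in $Y$, together with the edges $vv^*$ for $v\in C$.

\paragraph{Order of the stream.} For $\ell=1,\dots,L$, phase $\ell$ presents $E_\ell\cap Y$. The edges $vv^*$ come last. Each batch is listed in lexicographic order.

\subsection{Upper and lower bounds on matchings in $\wh G$}

\begin{lemma}[Large matching]\label{lm:large}
We always have $|C|\le(2K^2+3K)N$. With probability $1-o(1)$,
\[
|M_{OPT}|\ge|C|+(2K^2-11K)N .
\]
\end{lemma}

\begin{proof}
Fix $J$. By Lemma~\ref{lm:signs}, {\bf (1)}, each regular walk belongs to exactly $(\rho/2)^LN$ vertices of $P$, and to as many vertices of $Q$. Since $\rho^L\ge1-1/L$, at most $2N$ of the $2LN$ vertices in $P\cup Q$ have a walk that is not regular. Lemma~\ref{lm:pairs}, {\bf (1)}, now gives $|C|\le2(K^2+K)N+2N\le(2K^2+3K)N$.

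Take a pair $((b,\sigma),(b',\sigma'))$ from the list in Lemma~\ref{lm:pairs}, {\bf (2)}. Match each $(b,x)\in P$ whose walk is $(b,\sigma)$ to the vertex $(b',y)\in Q$ given by
\[
y_i=\begin{cases}-x_i&\text{if }\sigma'_i=-\sigma_i,\\ J_i-x_i&\text{if }\sigma'_i=\sigma_i.\end{cases}
\]
The map $x\mapsto y$ is injective, and the walk of $(b',y)$ is $(b',\sigma')$ by Lemma~\ref{lm:signs}, {\bf (2)}. So the matched pairs are candidates and avoid $C$. Doing this for the whole list gives a matching $M$, determined by $J$, with
\[
|M|\ge(2K^2-6K)\rho^LN\ge(2K^2-7K)N .
\]
By Chebyshev's inequality, with probability $1-o(1)$ we have $|M\cap Y|\ge(1-2/K)|M|\ge(2K^2-11K)N$. Adding the $|C|$ edges $vv^*$ to $M\cap Y$ gives the required matching.
\end{proof}

For $\ell\in[L]$ and $u\in\F$, let $S_\ell(u)$ be the set of candidates $((b,x),(b',y))\in E_{\le\ell}$ with $x_\ell+y_\ell=u$. For fixed $\ell$, these sets are pairwise disjoint and are determined by $J_1,\dots,J_{\ell-1}$. We call the edges in $\bigcup_\ell S_\ell(J_\ell)$ \emph{special}.

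\begin{lemma}[Small vertex cover]\label{lm:cover}
Every edge of $\wh G$ is special or has an endpoint in $C$.
\end{lemma}

\begin{proof}
An edge that avoids $C$ is a candidate $((b,x),(b',y))$ in some $E_\ell$, and both of its walks are ruined. By Lemma~\ref{lm:mirror}, $\sgn_{J_i}(x_i)=\sgn_{J_i}(y_i)\ne0$ for some $i\ge\ell$. Then $x_i+y_i=J_i$ by Lemma~\ref{lm:signs}, {\bf (3)}, so the edge is in $S_i(J_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}[Few special edges are output]\label{lm:memory}
Consider a deterministic algorithm with $s\le Nt^{1/3}$ bits of space, and let $\ell\in[L]$. The probability that $M_{ALG}$ consists of edges of $\wh G$ and contains at least $N/L$ edges of $S_\ell(J_\ell)$ is $o(1)$, uniformly over such algorithms.
\end{lemma}

\begin{proof}
Condition on all $J_i$ with $i\ne\ell$. This fixes $E_1,\dots,E_\ell$ and the sets $S_\ell(u)$. Condition also on $Y\setminus E_{\le\ell}$. What remains random is $Z=Y\cap E_{\le\ell}$ and $J_\ell$, and these are independent.

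The memory state after phase $\ell$ is a function $\pi(Z)$ of $Z$ alone. The rest of the stream is a function of $J_\ell$ alone, because later edges lie outside $E_{\le\ell}$. Hence the output has the form $M(\pi(Z),J_\ell)$. For each possible state $\pi$ and each $u\in\F$, define
\[
A(\pi,u)=M(\pi,u)\cap S_\ell(u).
\]
Call $u$ \emph{good for} $\pi$ if $|A(\pi,u)|\ge N/L$ and $A(\pi,u)\subseteq Z$. The event in the lemma implies that $J_\ell$ is good for $\pi(Z)$.

Let $g=\lceil\sqrt t\,\rceil$, and fix a state $\pi$ and $g$ distinct vectors $u$. Their sets $A(\pi,u)$ are fixed and pairwise disjoint. So the probability over $Z$ that all $g$ vectors are good for $\pi$ is at most $(1-1/K)^{gN/L}$. By a union bound, the probability that some state has $g$ good vectors is at most
\[
2^s\,t^g\,e^{-gN/(KL)}\le\exp\Big(Nt^{1/3}-\frac{N\sqrt t}{2KL}\Big)=o(1),
\]
where we used $\ln t\le m\le N/(2KL)$ for large $m$. For every other value of $Z$, fewer than $g$ vectors are good for $\pi(Z)$, and $J_\ell$ is one of them with probability at most $t^{-1/2}=o(1)$.
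\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an algorithm with at most $Nt^{1/3}$ bits of space. By averaging over its random string, we may assume that it is deterministic. Apply Lemma~\ref{lm:memory} to each $\ell\in[L]$, and then Lemma~\ref{lm:cover}. With probability $1-o(1)$, either the output is not a matching of $\wh G$, or $|M_{ALG}|\le|C|+N$. With probability $1-o(1)$ the bounds of Lemma~\ref{lm:large} hold as well. If the output is a matching, they give
\[
2|M_{ALG}|-|M_{OPT}|\le|C|+2N-(2K^2-11K)N\le15KN
\]
and $|M_{OPT}|\ge K^2N$, since $K\ge11$. Therefore
\[
\frac{|M_{ALG}|}{|M_{OPT}|}\le\frac12+\frac{15}{2K}<\frac12+\eta ,
\]
and the algorithm succeeds with probability $o(1)$.

It remains to express the space bound in terms of $n$. The graph has $n_m=4L(2d)^{dL}$ vertices, where $d=2L^2m$. Thus $\log n_m=\Theta(m\log m)$ and $n_{m+1}/n_m\le m^{O(1)}$. Given a large $n$, take the largest $m$ with $n_m\le n$, and add $n-n_m$ isolated vertices. Then $m=\Theta(\log n/\log\log n)$, and
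\[
Nt^{1/3}\ge n\cdot m^{-O(1)}\cdot e^{\Omega(m)}\ge n^{1+c/\log\log n}
\]
for a constant $c>0$ that depends only on $\eta$.
\end{proof}

\end{document}
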